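\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\sI}{\Sigma_I}
\newcommand{\sO}{\Sigma_O}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\vc}[1]{\boldsymbol{#1}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dol}{\text{\upshape\$}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}}

\title{Existential Round Simulation of Transducers is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

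\begin{document}

\begin{abstract}
A letter-to-letter transducer simulates another by rounds of length $k$ if it reproduces all of its behaviours once inputs and outputs may be reordered inside consecutive blocks of $k$ letters. Abu Nassar and Almagor proved that it is decidable whether such a $k$ exists, and left the complexity between \PSPACE{} and fivefold exponential time.

We prove that the problem is \PSPACE-complete, as are the corresponding problems for round equivalence and round symmetry. We also determine how large $k$ may have to be. For $n$ states and $d$ letters, if some round length works then one of at most $2^{n^{O(d)}}$ does, and this is optimal up to the constant in the exponent.

Finally, we answer their question about uniform simulation, where one permutation must serve all the rounds of a word. In that setting the existence of $k$ is undecidable.
\end{abstract}

\maketitle

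\section{Introduction}
\label{sec:intro}

Two reactive systems that perform the same periodic task, such as two schedulers, may differ only in the order in which they handle the events of each period. \emph{Round simulation}, introduced by Abu Nassar and Almagor~\cite{AA23}, compares transducers while ignoring this order. Cut words into blocks of $k$ letters, called rounds, and call two words equivalent if they differ only by reordering letters inside rounds. Then $\cT_2$ simulates $\cT_1$ with round length $k$, written $\cT_1\prec_k\cT_2$, if for every input of $\cT_1$ there is an equivalent input on which $\cT_2$ gives an equivalent output.

When $k$ is given in unary, checking $\cT_1\prec_k\cT_2$ is \PSPACE-complete~\cite{AA23}. The main theorem of~\cite{AA23} concerns \emph{existential round simulation}, which asks whether $\cT_1\prec_k\cT_2$ for some $k$. It gives a computable bound on the least such $k$, and with it an algorithm that runs in fivefold exponential time. The lower bounds proved there are \PSPACE-hardness and a family of instances in which $k$ must be exponential. Closing the complexity gap is left as an open problem.

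One might expect the answer to lie above \PSPACE. Inside a long round only the Parikh vector matters, and inclusion between Parikh images of finite automata is \textsf{coNEXP}-complete~\cite{HH16}. However, round simulation demands more than Parikh inclusion, as the next example shows.

\begin{exa}
\label{exa:ab}
The languages $a^*b^*$ and $b^*a^*$ have the same Parikh image. Yet for no $k$ can the word $a^kb^k$ be moved into $b^*a^*$ by reordering its rounds. Whatever $k$ is, a word can stay on one cycle of an automaton for as many whole rounds as it likes, and the other automaton has to keep up.
\end{exa}

We show that this extra demand makes the problem easier. Our results are as follows.
\begin{enumerate}
\item Existential round simulation, round equivalence and round symmetry are \PSPACE-complete (Corollary~\ref{cor:complete} and Theorem~\ref{thm:symmetry}). The upper bound allows unbounded alphabets and a regular restriction on the inputs. Hardness holds for fixed alphabets and no restriction.
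\item For $n$ states and $d$ letters, the least round length is at most $2^{n^{O(d)}}$ (Theorem~\ref{thm:main}). It can be $2^{n^{\Omega(d)}}$ once $d\ge 9$ and $n$ exceeds a fixed power of $d$ (Corollary~\ref{cor:tight}). Thus it is singly exponential for fixed alphabets and doubly exponential in general. In particular, a polynomial-space algorithm cannot afford to write it down.
\item Of the nine variants of simulation defined in~\cite[Section~8]{AA23}, the four that use no uniform permutation have a \PSPACE-complete existential problem. For the other five, whose decidability was left open, the problem is undecidable (Theorem~\ref{thm:modes}).
\end{enumerate}

\subsection*{Related Work}
We know of no earlier improvement to the bounds of~\cite{AA23}. The algorithm there describes the behaviour of single rounds in Presburger arithmetic. Faster quantifier elimination~\cite{HKMMZ24} and normal forms for Parikh images~\cite{To10,Kop15} make such descriptions cheaper to handle, but they do not avoid the hardness of Parikh inclusion. Our proof does not describe the behaviour of arbitrary rounds.

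Several of our tools are standard. We split a path into a short path and cycles as in~\cite{To10,Kop15}, describe paths by flow equations as in~\cite{VSS05}, and use the small-solution theorem of von zur Gathen and Sieveking~\cite{GS78}. Separating small from large multiplicities is in the spirit of Rackoff~\cite{Rac78}, and our limit rounds resemble the stabilization used for limitedness problems (see~\cite{Kir05}). In the lower bounds we borrow from~\cite{AA23} the padding letter and the encoding of nondeterministic choices by the order of letters. Representing a counter by the difference of two letter counts is taken from~\cite{HH16}.

Reordering within windows, or at a cost, has also been studied for jumping automata~\cite{AY23,ADS25}. The existence of a resynchronization between nondeterministic transducers is undecidable~\cite{BKMPP19,KM20}. Those results concern a different relation, and we do not use them.

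\subsection*{Paper Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:existential} contains the main result: an overview in Section~\ref{sec:overview}, the proof in Section~\ref{sec:proof}, and matching lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:symmetry} treats round symmetry, and Section~\ref{sec:modes} treats the signal-wise and uniform variants. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\heading{Automata}
We write DFA and NFA for deterministic and nondeterministic finite automata, $L(\cA)$ for the language of $\cA$, and $|\cA|$ for its number of states. A \emph{path} $\pi$ is a sequence of consecutive transitions, and $|\pi|$ is their number. An \emph{accepting run} is a path from an initial state to an accepting state. A \emph{simple cycle} is a nonempty closed path that repeats no state except for its endpoints. If a closed path shares a state with $\pi$, we can rotate it and \emph{insert} copies of it into $\pi$ at that state.

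\heading{Transducers}
A transducer $\cT$ consists of a complete deterministic transition table over an input alphabet $\sI$, an initial state, and a labelling of the states by letters of an output alphabet $\sO$. On each input letter it moves and emits the label of the new state. The output on a word $x$ is denoted $\cT(x)$, so $|\cT(x)|=|x|$.

\heading{Words and rounds}
Let $k\ge1$. A \emph{$k$-round word} is a word whose length is a multiple of $k$. Its \emph{rounds} are the consecutive factors of length $k$ into which it splits. We write $x\asymp_k x'$ if $x$ and $x'$ are $k$-round words of equal length and each round of $x'$ is a permutation of the corresponding round of $x$.

\heading{Round simulation}
Let $\Lambda\subseteq\sI^*$ be given by an NFA. Following~\cite{AA23}, we write $\cT_1\prec_{k,\Lambda}\cT_2$ if for every $k$-round word $x\in\Lambda$ there is $x'\asymp_k x$ with $\cT_2(x')\asymp_k\cT_1(x)$. We write $\cT_1\equiv_{k,\Lambda}\cT_2$ if this holds in both directions, and we drop $\Lambda$ when $\Lambda=\sI^*$. \emph{Existential round simulation} and \emph{existential round equivalence} ask whether the respective relation holds for some $k$. Grouping consecutive rounds gives the following fact, noted in~\cite{AA23}. It holds for the same reason for every variant considered below.

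\begin{obs}
\label{obs:multiples}
If $\cT_1\prec_{k,\Lambda}\cT_2$, then $\cT_1\prec_{mk,\Lambda}\cT_2$ for every $m\ge1$.
\end{obs}

\heading{Small solutions}
We use the following theorem on linear systems.

\begin{thm}[\cite{GS78}]
\label{thm:small}
Let $A\vc x=\vc b$ be an integer system in $m$ unknowns, and let $\Delta\ge1$ bound the absolute values of all subdeterminants of $(A\mid\vc b)$. If the system has a solution in $\bbN^m$, then it has one in $\bbN^m$ with all entries at most $(m+1)\Delta$.
\end{thm}

\section{Existential Round Simulation in Polynomial Space}
\label{sec:existential}

\subsection{Intuitive Overview}
\label{sec:overview}
Let $\cA$ and $\cB$ be automata that read the input--output behaviours of $\cT_1$ and $\cT_2$. Suppose that a run of $\cA$ repeats a cycle $c$ for many whole rounds. A matching run of $\cB$ must be in the same state at two round boundaries. At that state $\cB$ has a loop whose letter counts are a multiple of those of $c$. We say that the state \emph{follows} $c$.

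Now consider a single long round of $\cA$. Up to reordering, it consists of a short part and a few cycles that are repeated very often. Suppose that $\cB$ can match the stretched word in which each of these cycles lasts for many rounds. Then its run visits a state that follows each cycle. We can shrink this run as far as linear algebra allows, and use the loops to grow it back to exactly the original counts. So it suffices to test stretched words.

A stretched word can be cut into pieces that each consist of an exponentially long path and one cycle. Such a piece has a description of polynomial size, which does not mention $k$. We call it a \emph{limit round}. The algorithm runs the subset construction of $\cB$ along a guessed sequence of limit rounds, and yields the following.

\begin{thm}
\label{thm:main}
Existential round simulation is in \PSPACE. Moreover, let $\cT_1$, $\cT_2$ and the NFA for $\Lambda$ have at most $n\ge2$ states each, and let $d=|\sI|+|\sO|$. There is a computable $K_0\le 2^{n^{O(d)}}$ such that $\cT_1\prec_{k,\Lambda}\cT_2$ for some $k$ if and only if $\cT_1\prec_{K_0,\Lambda}\cT_2$.
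\end{thm}

By Observation~\ref{obs:multiples}, the two directions of an equivalence can be tested separately. Together with the hardness shown in~\cite{AA23}, which Theorem~\ref{thm:hard} extends to $\Lambda=\sI^*$, this gives the exact complexity.

\begin{cor}
\label{cor:complete}
Existential round simulation and existential round equivalence are \PSPACE-complete.
\end{cor}

The proof has four parts. Lemma~\ref{lem:shrink} shrinks paths of $\cB$. Lemma~\ref{lem:sound} shows that a counterexample made of limit rounds refutes every $k$. Lemma~\ref{lem:complete}, the central step, replaces a long round by short limit rounds. Lemma~\ref{lem:algorithm} gives the algorithm.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}\mbox{}

\heading{Weights}
We work in a slightly more general setting. Let $\cA$ and $\cB$ be NFAs over an alphabet $\Gamma$, and let $h:\Gamma\to\{1\}\times\{0,1\}^d$ assign a \emph{weight} to each letter. Extend $h$ additively to words and paths. The first entry of $h(\pi)$ is then $|\pi|$, and no entry is larger. Call $k$ \emph{good} if for every $k$-round word in $L(\cA)$ there is a word of the same length in $L(\cB)$ whose corresponding rounds have the same weights. Multiples of good numbers are good.

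For transducers, take $\Gamma=\sI\times\sO$, and let $h(\sigma,\gamma)$ consist of a $1$ followed by the unit vectors of $\sigma$ and of $\gamma$. Let $\cA$ be the product automaton accepting the pairs $(x,\cT_1(x))$ with $x\in\Lambda$, and let $\cB$ accept the pairs $(x,\cT_2(x))$. Then $k$ is good exactly when $\cT_1\prec_{k,\Lambda}\cT_2$.

Fix $N\ge2$ that bounds $d+1$ as well as the number of states and the number of transitions of each automaton. In the next lemma it is essential that the bound is linear in $U$.

\begin{lem}
\label{lem:shrink}
Let $\vc u,\vc v_1,\ldots,\vc v_t\in\bbN^{d+1}$ with $t\le N$. Let $U\ge1$ bound the entries of $\vc u$, and let $V\ge1$ bound those of the $\vc v_i$. Suppose that $\cB$ has a nonempty path of weight $\vc u+\sum_i y_i\vc v_i$ for some $y_i\in\bbN$. Then it has such a path, with the same endpoints and the same set of transitions, for which every $y_i\le(2NV)^{3N}U$.
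\end{lem}
\begin{proof}
Let the path go from $s$ to $s'$, and let $E$ be its set of transitions. Take unknowns $x_e$ for $e\in E$ and $y_1,\ldots,y_t$. Write equations saying that the multiplicities $1+x_e$ form a unit flow from $s$ to $s'$ (a circulation if $s=s'$), and that
\[
\sum_{e\in E}(1+x_e)\,h(e)=\vc u+\sum_i y_i\vc v_i .
\]
The given path provides a solution over $\bbN$. Conversely, $E$ is connected, so by Euler's theorem every solution comes from a path from $s$ to $s'$ whose set of transitions is $E$.

There are at most $2N$ equations and $2N$ unknowns. In absolute value, the coefficients are at most $V$ and the constant terms at most $2NU$. Hence all subdeterminants are at most $(2N)!\,V^{2N}\cdot2NU$. Theorem~\ref{thm:small} gives a solution bounded by $(2N+1)!\,V^{2N}\cdot 2NU\le(2NV)^{3N}U$.
\end{proof}

\heading{Following a cycle}
Let $c$ be a simple cycle of $\cA$. A state $s$ of $\cB$ \emph{follows} $c$ if $\cB$ has a closed path at $s$ of weight $y\,h(c)$ for some integer $y\ge1$. By Lemma~\ref{lem:shrink} with $\vc u=\vc v_1=h(c)$, the least such $y$ is at most
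\[
Y=1+(2N^2)^{3N}N .
\]
Let $J(c)$ be the product of these least values over all states that follow $c$, with $J(c)=1$ if there are none. Every state that follows $c$ then has a closed path of weight $J(c)h(c)$. Put $\lambda(c)=|c|\,J(c)$, and let $Z$ be the least common multiple of the $\lambda(c)$ over all simple cycles of $\cA$. We also fix the constants
\[
P=NY^N,\qquad F=2P^N+4N^2P^{N+1}(2NP)^{3N},\qquad W=4N^2P^NF^N ,
\]
all of which are at most $2^{N^{O(1)}}$. The number $\lambda(c)$ is at most $P$, and depends only on the vector $h(c)$, whose entries are at most $|\cA|$. Therefore
\begin{equation}
\label{eq:Z}
Z\le P^{(|\cA|+1)^{d+1}} .
\end{equation}

\heading{Limit rounds}
A \emph{limit round} is a pair $\beta=(\pi,c)$, where $\pi$ is a nonempty path of $\cA$, $c$ is a simple cycle of $\cA$ that shares a state with $\pi$, and $|c|$ divides $|\pi|$. Its \emph{width} is $|\pi|$. For states $s,s'$ of $\cB$, write $s\Rightarrow_\beta s'$ if $\cB$ has a path from $s$ to $s'$ that visits a state following $c$ and has weight
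\[
h(\pi)+y\,\frac{|\pi|}{|c|}\,h(c)\qquad\text{for some }y\in\bbN .
\]
An \emph{obstruction} is a sequence $\beta_1,\ldots,\beta_R$ of limit rounds, with $R\ge0$, such that
\begin{itemize}
\item their paths concatenate to an accepting run of $\cA$, and
\item there is no chain $s_0\Rightarrow_{\beta_1}\cdots\Rightarrow_{\beta_R}s_R$ with $s_0$ initial and $s_R$ accepting in $\cB$.
\end{itemize}
In Example~\ref{exa:ab}, with the obvious two-state automata and letter counts as weights, the limit rounds $(a,a)$ and $(b,b)$ form an obstruction.

\begin{lem}
\label{lem:sound}
If there is an obstruction, then no $k$ is good.
\end{lem}
\begin{proof}
Let the limit rounds $\beta_j=(\pi_j,c_j)$ form an obstruction, and suppose that $k$ is good. Passing to a multiple, assume that every $|\pi_j|$ divides $k$. Insert copies of $c_j$ into $\pi_j$, all at one place, until the resulting path $\pi_j'$ has length $(N+2)k$. Its weight is
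\begin{equation}
\label{eq:pumped}
h(\pi_j)+y_j\frac{|\pi_j|}{|c_j|}h(c_j),\qquad\text{where }y_j=\frac{(N+2)k}{|\pi_j|}-1\in\bbN .
\end{equation}
The paths $\pi_j'$ concatenate to an accepting run of $\cA$, so $\cB$ has an accepting run whose rounds have the same weights.

Consider the part of that run which corresponds to $\pi'_j$. It has weight~\eqref{eq:pumped}. Since $|\pi_j|\le k$, the $N$ inner rounds of $\pi_j'$ lie within the inserted copies of $c_j$, so each has weight $(k/|c_j|)h(c_j)$. Among the $N+1$ states of $\cB$ at the boundaries of these rounds, two coincide, and that state follows $c_j$. The endpoints of this part are thus related by $\Rightarrow_{\beta_j}$. This gives a chain from an initial to an accepting state, a contradiction.
\end{proof}

\heading{From long rounds to limit rounds}
We now show that limit rounds of exponential width are at least as hard for $\cB$ to match as an actual round.

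\begin{lem}
\label{lem:complete}
Let $k\ge W$ be a multiple of $Z$, and let $\rho$ be a path of $\cA$ of length $k$. There are limit rounds $\beta_1,\ldots,\beta_t$ of width at most $W$ such that:
\begin{enumerate}
\item their paths concatenate to a path with the same endpoints as $\rho$;
\item whenever $s_0\Rightarrow_{\beta_1}\cdots\Rightarrow_{\beta_t}s_t$, there is a path of $\cB$ from $s_0$ to $s_t$ of weight $h(\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1: a short path and few cycles.}
Split $\rho$ at the first visit to each state. This gives at most $N$ pieces. Remove closed subpaths from each piece until it repeats no state. What remains is a path $\rho_0$ of length at most $N^2$, which has the same endpoints as $\rho$ and visits the same states.

The removed transitions form a circulation. Repeatedly subtract from it the largest possible multiple of a simple cycle in its support. Each subtraction removes a transition from the support, so
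\[
h(\rho)=h(\rho_0)+\sum_{i=1}^r m_i\,h(c_i)
\]
with $r\le N$, $m_i\ge1$, and simple cycles $c_i$ that share states with $\rho_0$.

\smallskip
\emph{Step 2: a gap in the multiplicities.}
One of the $N+1$ intervals $[F^j,F^{j+1})$, for $0\le j\le N$, contains no $m_i$. Let $T=F^j$ for such a $j$. Call $c_i$ \emph{light} if $m_i<T$, and \emph{heavy} if $m_i\ge FT$. Insert every light cycle $m_i$ times into $\rho_0$. The resulting path $\rho_1$ satisfies $|\rho_1|\le2N^2T<W\le k$, so there is at least one heavy cycle.

Choose for each heavy cycle a point of $\rho_1$ at which it can be inserted. Renumber the heavy cycles as $c_1,\ldots,c_t$ in the order of these points, which split $\rho_1$ as $\xi_0\xi_1\cdots\xi_t$. We have
\begin{equation}
\label{eq:rho}
h(\rho)=h(\rho_1)+\sum_{i=1}^t m_i\,h(c_i).
\end{equation}

\smallskip
\emph{Step 3: cutting into limit rounds.}
Let $\mu=\lcm(\lambda(c_1),\ldots,\lambda(c_t))$. Then $\mu\le P^N$, and $\mu$ divides $Z$ and hence $k$. Choose $a_i\equiv m_i\pmod\mu$ with $\mu\le a_i<2\mu$, and consider the path
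\[
\pi=\xi_0\,c_1^{a_1}\,\xi_1\cdots c_t^{a_t}\,\xi_t .
\]
By~\eqref{eq:rho} we have $|\pi|\equiv k\equiv0\pmod\mu$. Moreover,
\[
|\pi|\le2N^2T+2N^2\mu\le4N^2P^NT\le W .
\]
The factor $c_i^{a_i}$ has length at least $\mu$, so one of its transitions has a position in $\pi$ that is a multiple of $\mu$. For each $i<t$, cut $\pi$ right after one such transition. We obtain $\pi=\pi_1\cdots\pi_t$, where each $\pi_i$ is nonempty, has length divisible by $\mu$, and shares a state with $c_i$. So $\beta_i=(\pi_i,c_i)$ is a limit round of width at most $W$, and (1) holds.

\smallskip
\emph{Step 4: shrinking and growing back.}
Suppose that $s_0\Rightarrow_{\beta_1}\cdots\Rightarrow_{\beta_t}s_t$, and concatenate the witnessing paths. Each $|\pi_i|/|c_i|$ is a multiple of $J(c_i)$. We therefore get a path from $s_0$ to $s_t$ that visits, for every $i$, a state $q_i$ following $c_i$, and whose weight is
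\[
h(\pi)+\sum_{i=1}^t y_i\,J(c_i)h(c_i)\;=\;h(\rho_1)+\sum_{i=1}^t\bigl(a_i+y_iJ(c_i)\bigr)h(c_i)
\]
for some $y_i\in\bbN$. Apply Lemma~\ref{lem:shrink} with $U=|\pi|$ and $V=P$. The new path still visits every $q_i$, and it satisfies $y_i\le(2NP)^{3N}|\pi|$. Hence
\[
a_i+y_iJ(c_i)\;\le\;2P^N+P\,(2NP)^{3N}\cdot4N^2P^NT\;\le\;FT\;\le\;m_i .
\]
Since $J(c_i)$ divides $\mu$, the deficit $m_i-a_i-y_iJ(c_i)$ is a nonnegative multiple of $J(c_i)$. We make it up by inserting at $q_i$ copies of a closed path of weight $J(c_i)h(c_i)$. By~\eqref{eq:rho}, the resulting path has weight $h(\rho)$.
\end{proof}

\begin{prop}
\label{prop:equiv}
The following are equivalent.
\begin{enumerate}
\item Some $k$ is good.
\item There is no obstruction whose limit rounds all have width at most $W$.
\item Every multiple $k\ge W$ of $Z$ is good.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma~\ref{lem:sound} shows that (1) implies (2), and clearly (3) implies (1). Assume (2), let $k\ge W$ be a multiple of $Z$, and take an accepting run of $\cA$ on a $k$-round word. Replace each round by the limit rounds given by Lemma~\ref{lem:complete}. The resulting sequence is not an obstruction, so it has a chain from an initial to an accepting state of $\cB$. By the same lemma, each segment of the chain yields a path of $\cB$ with the weight of the corresponding round. Together these paths form the required accepting run.
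\end{proof}

\heading{The algorithm}
It remains to search for an obstruction.

\begin{lem}
\label{lem:algorithm}
Condition (2) of Proposition~\ref{prop:equiv} can be decided in space polynomial in the size of $\cA$, $\cB$ and $h$.
\end{lem}
\begin{proof}
A path of length $2^{N^{O(1)}}$ can be guessed in polynomial space, one transition at a time, keeping only its current state and its weight in binary. Whether a state follows $c$ is witnessed by a path of length at most $NY$. For a limit round $\beta=(\pi,c)$ of width at most $W$, the relation $\Rightarrow_\beta$ depends only on $h(\pi)$ and $h(c)$. By Lemma~\ref{lem:shrink} with $U=V=W$, if $s\Rightarrow_\beta s'$ then there is a witness with $y\le(2NW)^{3N}W$, and so of length $2^{N^{O(1)}}$. By Savitch's theorem, both properties can be decided deterministically in polynomial space.

To find an obstruction, keep a state $p$ of $\cA$ and a set $S$ of states of $\cB$. Initially $p$ is a guessed initial state and $S$ is the set of initial states. In each step, guess a simple cycle $c$, and then guess a path $\pi$ from $p$ of length at most $W$ in the manner above. Check that $\beta=(\pi,c)$ is a limit round. Move $p$ to the end of $\pi$, and replace $S$ by $\{s' : s\Rightarrow_\beta s'\text{ for some }s\in S\}$. Accept whenever $p$ is accepting and $S$ contains no accepting state. This procedure accepts exactly when (2) fails, and Savitch's theorem applies once more.
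\end{proof}

Proposition~\ref{prop:equiv} and Lemma~\ref{lem:algorithm} give membership in \PSPACE. For the bound on the round length, take $K_0=ZW$. For transducers we have $|\cA|\le n^2$ and may take $N=(d+1)n^4$. By~\eqref{eq:Z},
\[
\log K_0\le(n^2+1)^{d+1}N^{O(1)}=n^{O(d)} .
\]
This proves Theorem~\ref{thm:main}.\qed

\medskip
Determinism played no role above. The theorem therefore also holds for nondeterministic letter-to-letter transducers, and with a second regular restriction on the inputs of $\cT_2$.

\subsection{Matching Lower Bounds}
\label{sec:lower}
For languages $L,M\subseteq\Sigma^*$, say that $k$ is \emph{good for $(L,M)$} if for every $k$-round word $w\in L$ there is $w'\in M$ with $w'\asymp_k w$. Both of our lower bounds are proved for languages and then transferred by the following lemma, which needs no restriction $\Lambda$.

\begin{lem}
\label{lem:encode}
Given a DFA for a prefix-closed language $L\subseteq\Sigma^*$ and an NFA for $M\subseteq\Sigma^*$, one can construct in polynomial time a number $g\ge2$ and transducers $\cT_1,\cT_2$, with $|\Sigma|+3$ input letters and two output letters, such that for every $k$:
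\begin{enumerate}
\item if $k$ is good for $(L,M)$, then $\cT_1\equiv_{gk}\cT_2$;
\item if $\cT_1\prec_k\cT_2$, then $k$ is good for $(L,M)$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that the NFA has states $1,\ldots,g-1$ and a single initial state. Add three fresh letters $0,1,\dol$, and encode the state $q$ by $[q]=0^{q-1}1\,0^{g-1-q}$. Let $\eta$ be the morphism $\sigma\mapsto\sigma[1]$, and put $L'=\eta(L)$. Let $M'$ consist of the words $\sigma_1[q_1]\cdots\sigma_R[q_R]$ such that $q_0,q_1,\ldots,q_R$ is the state sequence of an accepting run on $\sigma_1\cdots\sigma_R$. Both $L'$ and $M'$ have DFAs of polynomial size. All the codes $[q]$ are permutations of each other, so for every $k$-round word $w\in\Sigma^*$,
\begin{equation}
\label{eq:code}
\eta(w)\asymp_{gk}\text{some word of }M'\quad\Longleftrightarrow\quad w\asymp_k\text{some word of }M .
\end{equation}
For a regular language $X$, let $\cT_X$ output $\top$ on the first $\dol$ if the word before it lies in $X$, and $\bot$ in all other cases and positions. Put $\cT_1=\cT_{L'\cup M'}$ and $\cT_2=\cT_{M'}$.

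(1) The two transducers agree on all inputs except the words $x=w\,\dol\,v$ with $w\in L'\setminus M'$. For such a $gk$-round word $x$, we define two words $x^+,x^-\asymp_{gk}x$.
\begin{itemize}
\item The complete rounds inside $w$ form a word of $L'$, since $L$ is prefix-closed. Using~\eqref{eq:code}, reorder them into a word of $M'$, and move the first $\dol$ to the front of its round. In the result $x^+$, the word before the first $\dol$ lies in $M'$.
\item Since $k$ is good, $\varepsilon\in L$ implies $\varepsilon\in M$, so $w$ is nonempty. Swap its first two letters. In the result $x^-$, the word before the first $\dol$ starts with $0$ or $1$, so it lies outside $L'\cup M'$.
\end{itemize}
Then $\cT_2(x^+)\asymp_{gk}\cT_1(x)$ and $\cT_1(x^-)=\cT_2(x)$.

(2) We also have $\cT_1\prec_{gk}\cT_2$. Let $w\in L$ be a $k$-round word. On the input $\eta(w)\dol^{gk}$, the output of $\cT_1$ contains $\top$. So $\cT_2$ outputs $\top$ on some $w'\dol^{gk}$ with $w'\asymp_{gk}\eta(w)$. Then $w'\in M'$, and~\eqref{eq:code} applies.
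\end{proof}

\begin{thm}
\label{thm:hard}
Existential round simulation and existential round equivalence are \PSPACE-hard already for $\Lambda=\sI^*$, six input letters and two output letters.
\end{thm}
\begin{proof}
Universality of NFAs over $\{a,b\}$ is \PSPACE-hard~\cite{MS72}. Given such an NFA, let $L=\{a,b,\#\}^*$, and let $M$ consist of the words that it accepts once the letters $\#$ are deleted. If the NFA is universal, then $1$ is good for $(L,M)$. If it rejects $\sigma_1\cdots\sigma_R$, then the word $\sigma_1\#^{k-1}\cdots\sigma_R\#^{k-1}$ shows that $k$ is not good, for every $k$. Now apply Lemma~\ref{lem:encode}.
\end{proof}

We turn to the size of the round length. The bound~\eqref{eq:Z} allows each cycle of $\cA$ to contribute its own divisor to $k$. The next construction shows that exponentially many cycles can really do so.

\begin{thm}
\label{thm:long}
For all $r\ge1$ and $b\ge2$ there are transducers $\cT_1,\cT_2$ with $(rb)^{O(1)}$ states, $5r+2$ input letters and two output letters, with the following properties. We have $\cT_1\equiv_k\cT_2$ for some $k$, and every $k$ with $\cT_1\prec_k\cT_2$ is a multiple of $H=\lcm(1,2,\ldots,b^r)$.
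\end{thm}
\begin{proof}
Let $\Sigma$ consist of the letters $z_i,e_i,f_i,\#_i$ for $0\le i<r$ and $\bar z_i$ for $1\le i<r$, so that $|\Sigma|=5r-1$. Encode the digit $a\in\{0,\ldots,b-1\}$ in position $i$ by
\[
D_{i,a}=e_i^{\,a}\,f_i^{\,a^2}\,\#_i^{\,b^2-a-a^2}.
\]
For $1\le m\le b^r$, write $m-1=\sum_{i<r}a_ib^i$ in base $b$, and put
\[
C_m=z_0\prod_{i=1}^{r-1}z_i\bar z_i\;\prod_{i=0}^{r-1}D_{i,a_i},
\qquad
E_m=z_0\prod_{i=0}^{r-1}z_i^{\,a_i}D_{i,a_i}.
\]
All the \emph{blocks} $C_m$ have the same length $\kappa$. Let $L$ be the set of prefixes of words in $\{C_1,\ldots,C_{b^r}\}^*$. Let $M=M_1\cup M_2$, where:
\begin{itemize}
\item $M_1$ consists of the concatenations of words $D_{i,a}$ and single letters $z_i,\bar z_i$ that use both $D_{i,a}$ and $D_{i,a'}$ for some $i$ and some $a\ne a'$;
\item $M_2$ consists of all concatenations of words $E_m$, words $D_{i,a}$, and words $z_i\bar z_i$ and $z_{i-1}^{\,b}\bar z_i$ with $1\le i<r$.
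\end{itemize}
An automaton can read $C_m$ or $E_m$ one digit at a time. Hence $L$ has a DFA, and $M$ has an NFA, with $(rb)^{O(1)}$ states.

\smallskip
\emph{Claim 1: $C_m^m$ is a permutation of a word of $M_2$.}
Let $y_i=\lfloor(m-1)/b^i\rfloor$, so that $y_i=a_i+by_{i+1}$, $y_0=m-1$ and $y_r=0$. Take $E_m$ once and each $D_{i,a_i}$ another $m-1$ times. For $1\le i<r$, take $y_i$ copies of $z_{i-1}^{\,b}\bar z_i$ and $m-y_i$ copies of $z_i\bar z_i$. Then $z_0$ occurs $1+a_0+by_1=m$ times. For $i\ge1$, the letter $z_i$ occurs $a_i+by_{i+1}+m-y_i=m$ times, and $\bar z_i$ also occurs $m$ times.

\smallskip
\emph{Claim 2: if $C_m^t$ is a permutation of some $w\in M$, then $m$ divides $t$.}
Fix a factorization that witnesses $w\in M$. The letters $e_i,f_i,\#_i$ occur only inside words $D_{i,a}$, counting those inside the words $E_{m'}$. Each $D_{i,a}$ has length $b^2$, so exactly $t$ such words are used in position $i$. Their digits have sum $ta_i$ and sum of squares $ta_i^2$. Hence $\sum(a-a_i)^2=0$ over these digits $a$, and all of them equal $a_i$. The factorization is therefore one for $M_2$, and it uses no $E_{m'}$ with $m'\neq m$.

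Now give $z_i$ the value $b^i$, give $\bar z_i$ the value $-b^i$, and give all other letters the value $0$. Then $C_m^t$ has total value $t$, the word $E_m$ has value $m$, and all the other factors of $w$ have value $0$. So $m$ divides $t$.

\smallskip
The number $\kappa H$ is good for $(L,M)$. Indeed, a $\kappa H$-round word of $L$ is a sequence of whole blocks. If two of them differ, the word itself lies in $M_1$. Otherwise every round is $C_m^H$ for one $m$, and Claim~1 applies because $M_2$ is closed under concatenation.

Conversely, if $k$ is good then so is $\kappa k$. The word $C_m^k$ is a single round of that length, so $m$ divides $k$ by Claim~2. This holds for all $m\le b^r$. Lemma~\ref{lem:encode} completes the proof.
\end{proof}

For $b=2$ the least round length is doubly exponential in $r$, while the transducers have size polynomial in $r$. Letting $b$ grow shows that the bound of Theorem~\ref{thm:main} has the right form.

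\begin{cor}
\label{cor:tight}
There is a constant $C$ such that the following holds for all $d\ge9$ and $n\ge d^C$. Among the positive instances with at most $n$ states per automaton and at most $d$ letters, the largest value of the least round length is $2^{n^{\Theta(d)}}$.
\end{cor}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. Choose $C$ so that the transducers of Theorem~\ref{thm:long} have at most $(rb)^{C/2}$ states. Take $r=\lfloor(d-4)/5\rfloor$ and $b=\lfloor n^{1/C}\rfloor\ge d$. These transducers have at most $n$ states and $d$ letters, and $b^r=n^{\Omega(d)}$. Finally, $\lcm(1,\ldots,X)\ge2^X$ for all $X\ge7$~\cite{Nai82}.
\end{proof}

\section{The Complexity of Round Symmetry}
\label{sec:symmetry}

Let $\cP$ be a finite set of processes, and let $\cT$ be a transducer whose inputs and outputs are subsets of $\cP$. A permutation $\chi$ of $\cP$ acts on words by renaming the processes in each letter. The transducer is \emph{$k$-round symmetric}~\cite[Section~6]{AA23} if for every $\chi$ and every $k$-round word $x$ there is $x'\asymp_k\chi(x)$ with $\cT(x')\asymp_k\chi(\cT(x))$. It is shown there that the existence of such a $k$ is decidable.

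\begin{thm}
\label{thm:symmetry}
Deciding whether a transducer is $k$-round symmetric for some $k$ is \PSPACE-complete. Hardness holds for seven processes.
\end{thm}
\begin{proof}
Let $\cT^\chi$ be obtained from $\cT$ by renaming its input and output letters with $\chi$, so that $\cT^\chi(\chi(x))=\chi(\cT(x))$. As observed in~\cite{AA23}, $\cT$ is $k$-round symmetric exactly when $\cT^\chi\prec_k\cT$ for all $\chi$. By Observation~\ref{obs:multiples}, a separate $k$ for each $\chi$ suffices. So we can enumerate the permutations and apply Theorem~\ref{thm:main} to each.

For hardness, take $L$ and $M$ from the proof of Theorem~\ref{thm:hard}, assuming without loss of generality that $\varepsilon\in M$. Let $g,\eta,L',M'$ be as in Lemma~\ref{lem:encode}, and let $\cP=\{1,\ldots,7\}$. Read the subsets of $\cP$ of sizes $1,\ldots,6$ as the six letters $a,b,\#,0,1,\dol$ respectively, and the other two subsets as a dummy letter. Write $\hat x$ for the reading of $x$.

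The transducer $\cT$ outputs $\emptyset$ everywhere, except possibly on the first set that is read as $\dol$. Let $w$ be the word before that set. There $\cT$ outputs $\cP$ if $\hat w\in M'$, or if $\hat w\in L'$ and the first letter of $w$ contains process $1$. Renaming processes changes neither readings nor output words.

Suppose that $k$ is good for $(L,M)$, and let $x$ be a $gk$-round word. We have $\cT(\chi(x))=\cT(x)$ unless $\hat w\in L'\setminus M'$. In that case, reorder $\chi(x)$ as in the definitions of $x^+$ and $x^-$. One of the two results gives an output equivalent to $\cT(x)$. So $\cT$ is $gk$-round symmetric.

Conversely, suppose that $\cT$ is $k$-round symmetric, and hence $gk$-round symmetric. Let $w\in L$ be a nonempty $k$-round word. Spell $\eta(w)\dol^{gk}$ with sets that contain process $1$ but not process $2$. On this input $\cT$ outputs $\cP$ once. After swapping the two processes, no letter contains process $1$. So a reordering can produce the output $\cP$ only if $\eta(w)$ is equivalent to a word of $M'$. By~\eqref{eq:code}, $k$ is good for $(L,M)$.
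\end{proof}

\section{Signal-Wise and Uniform Simulation}
\label{sec:modes}

In this section the letters are subsets of a finite set of \emph{signals}. For $k$-round words of equal length, \cite[Section~8]{AA23} defines three \emph{modes} of equivalence:
\begin{itemize}
\item $x\asymp_k^{s}x'$ if each signal occurs equally often in corresponding rounds;
\item $x\asymp_k^{\ell}x'$ if $x\asymp_kx'$;
\item $x\asymp_k^{u}x'$ if $x'=\theta(x)$ for some permutation $\theta$ of $\{1,\ldots,k\}$, where $\theta(x)$ is obtained by applying $\theta$ to the positions of every round.
\end{itemize}
Each mode implies the ones listed before it. For modes $\mm,\mm'$, write $\cT_1\prec_k^{\mm,\mm'}\cT_2$ if for every $k$-round word $x$ there is $x'\asymp_k^{\mm}x$ with $\cT_2(x')\asymp_k^{\mm'}\cT_1(x)$. In the \emph{uniform} mode $u$, the permutation may depend on $x$. There is no restriction language.

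\begin{thm}
\label{thm:modes}
Deciding whether $\cT_1\prec_k^{\mm,\mm'}\cT_2$ for some $k$ is \PSPACE-complete if $\mm,\mm'\in\{s,\ell\}$, and undecidable if $\mm=u$ or $\mm'=u$.
\end{thm}

\subsection{The Non-Uniform Modes}
For membership in \PSPACE, change the weight function in Section~\ref{sec:proof}. On each side that has mode $s$, use the characteristic vector of a set of signals in place of its unit vector. Proposition~\ref{prop:equiv} and Lemma~\ref{lem:algorithm} apply as they stand.

For hardness, use the transducers of Theorem~\ref{thm:hard}. Their six input letters become singletons, all other sets are treated as a dummy letter, $\bot$ becomes $\emptyset$, and $\top$ becomes a singleton. Part~(1) of Lemma~\ref{lem:encode} gives simulation in modes $(\ell,\ell)$, and hence in all four cases. In part~(2), an input that is signal-wise equivalent to $\eta(w)\dol^{gk}$ has the form $w'\dol^{gk}$, with no signal $\dol$ in $w'$. If it makes $\cT_2$ output $\top$, then $w'\in M'$. So $w'$ consists of singletons, and $w'\asymp_{gk}\eta(w)$ as before.

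\subsection{The Uniform Modes}
We reduce from Post's correspondence problem, which is undecidable~\cite{Pos46}. An instance consists of pairs $(u_1,v_1),\ldots,(u_p,v_p)$ of nonempty words. A solution is a nonempty sequence $j_1,\ldots,j_R$ with $u_{j_1}\cdots u_{j_R}=v_{j_1}\cdots v_{j_R}$. The idea is that the permutation $\theta$ spells out a solution. Since $\theta$ is the same in all rounds, a single input can test every position of this solution, one position at a time.

\heading{The languages}
We use the letters $\#$, $t_1,\ldots,t_p$, $y_0,y_1,y_2$ and $z_0,z_1,z_2$. The subscript of a $y$-letter or a $z$-letter is its \emph{mark}. A sequence of marks is \emph{admissible} if it is a prefix of a word in $(0+12)^*$. The \emph{cell} with mark $m$ is the word $\#\,t_1\cdots t_p\,y_mz_m$. Let $L$ be the set of concatenations of cells whose sequence of marks is admissible.

The \emph{shape} of a word is obtained by erasing its marks. Define the \emph{tiles} $\tau_j=t_j\,y^{|u_j|}z^{|v_j|}$, and let
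\[
S=\{\#,t_1,\ldots,t_p,\tau_1,\ldots,\tau_p\}^* .
\]
In a word of $S$, the factors begin exactly at the letters $\#$ and $t_j$, so the factorization is unique. In each tile $\tau_j$, \emph{label} the $y$-letters by the successive letters of $u_j$, and the $z$-letters by those of $v_j$. Let $M$ be the set of words that satisfy the following conditions.
\begin{enumerate}
\item[(M1)] The shape lies in $S$.
\item[(M2)] The marks of the $y$-letters form an admissible sequence, and so do those of the $z$-letters.
\item[(M3)] List the occurrences of $y_1$ and $z_1$ from left to right, and pair the first with the second, the third with the fourth, and so on. Call a pair \emph{mixed} if it contains both $y_1$ and $z_1$. For every $i$, if the first $i$ pairs are mixed, then the two members of the $i$-th pair have the same label.
\end{enumerate}
Both languages are effectively regular. For (M3), an automaton stores at most one letter with its label, and stops checking at the first pair that is not mixed.

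\heading{The transducers}
The signals are the letters above together with $\dol$ and $\bot$, and we identify a signal with its singleton. For a regular language $X$, let $\cE_X$ copy its input to its output, except that it replaces the first $\dol$ by $\bot$ if the word before it is not in $X$. Put $\cT_1=\cE_{L\cup M}$ and $\cT_2=\cE_M$.

\begin{lem}
\label{lem:pcp-yes}
If the instance has a solution, then $\cT_1\prec_k^{u,u}\cT_2$ for some $k$.
\end{lem}
\begin{proof}
Let $j_1,\ldots,j_R$ be a solution, and let $n\ge R$ be the length of the common word. Put $k=(p+3)n$, so that a round holds $n$ cells. Choose $\theta$ that reorders such a round into the shape
\[
\#^n\;(\text{the $t$-letters that are left over})\;\tau_{j_1}\cdots\tau_{j_R},
\]
keeping the relative order of the $\#$-positions, of the $y$-positions, and of the $z$-positions. This is possible because the tiles need $n$ letters $y$, $n$ letters $z$, and at most $n$ copies of each $t_j$.

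The transducers agree on a $k$-round word $x$ unless $x=w\,\dol\,v$ with $w\in L$. In that case $\cT_1(x)=x$. Write $w=w_1w_2$, where $w_1$ consists of complete rounds and $w_2$ of $e<n$ cells. The first $\dol$ occupies the next $\#$-position of its round. So, whatever $v$ is, the word before the first $\dol$ in $\theta(x)$ is $\theta(w_1)\#^e$.

This word satisfies (M1) by construction, and (M2) because $\theta$ keeps the order of the $y$-letters and of the $z$-letters. For (M3), suppose that the first $i$ pairs are mixed. Then the $i$-th pair consists of the $i$-th $y_1$ and the $i$-th $z_1$, which come from the same cell. If this is the $j$-th cell of its round, both labels equal the $j$-th letter of the common word. Hence $\theta(w_1)\#^e\in M$, and $\cT_2(\theta(x))=\theta(x)=\theta(\cT_1(x))$.
\end{proof}

\begin{lem}
\label{lem:pcp-no}
If $\cT_1\prec_k^{\mm,\mm'}\cT_2$ for some $k$, where $\mm=u$ or $\mm'=u$, then the instance has a solution.
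\end{lem}
\begin{proof}
Passing to a multiple, assume that $k=(p+3)n$. Let $w\in L$ consist of $2n$ rounds of $n$ cells each, marked as follows. For $1\le i\le n$, the $i$-th cell of round $2i-1$ has mark $1$, and the cell after it has mark $2$. All other marks are $0$. Put $x=w\,\dol^k$, so that $\cT_1(x)=x$.

Take $x'\asymp_k^{\mm}x$ with $\cT_2(x')\asymp_k^{\mm'}x$. The signal $\bot$ does not occur in $x$, so it does not occur in $\cT_2(x')$, and thus $\cT_2(x')=x'$. Whichever of the two modes is uniform, it follows that $x'=\theta(x)=\theta(w)\dol^k$ for some $\theta$. Since $\cT_2$ does not output $\bot$, we have $\theta(w)\in M$.

All rounds of $\theta(w)$ have the same shape $\sigma$, and $\sigma^{2n}\in S$ by (M1). So $\sigma$ begins with $\#$ or with some $t_j$. Every round therefore begins a new factor, and $\sigma\in S$. Let $\tau_{j_1},\ldots,\tau_{j_R}$ be the tiles of $\sigma$. In every round, the labels of the $y$-letters spell $U=u_{j_1}\cdots u_{j_R}$, and those of the $z$-letters spell $V=v_{j_1}\cdots v_{j_R}$. Both words have length $n$.

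Say that $\theta$ makes the $y$-letter of the $i$-th cell the $\alpha(i)$-th $y$-letter of its round. For $i<n$, round $2i-1$ contains exactly one $y_1$ and one $y_2$, and round $2i$ contains only the mark $0$. So (M2) forces $\alpha(i+1)=\alpha(i)+1$. Hence $\alpha$ is the identity, and the same argument applies to the $z$-letters.

Finally, each odd round contains exactly one $y_1$ and one $z_1$, and the even rounds contain neither. So all pairs in (M3) are mixed, and the $i$-th pair comes from the $i$-th cell of round $2i-1$. Its labels are the $i$-th letters of $U$ and of $V$. Thus $U=V$.
\end{proof}

Simulation in modes $(u,u)$ implies simulation in all other pairs of modes. Lemmas~\ref{lem:pcp-yes} and~\ref{lem:pcp-no} therefore prove undecidability in all five cases, which completes the proof of Theorem~\ref{thm:modes}.\qed

\section{Conclusion and Open Questions}
\label{sec:conclusion}

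Deciding whether a suitable round length exists has the same complexity as checking a given one, although the least suitable length can be doubly exponential. Requiring the rounds to share one permutation makes the question undecidable.

Our bounds on the round length agree only up to the constant in the exponent of $n$, and the lower bound needs $n$ to be at least a fixed power of $d$. The exact constant, and the regime of many letters and few states, remain open. It would also be interesting to know whether limit rounds can handle infinite words under an $\omega$-regular restriction on the inputs.

\begin{thebibliography}{HKM+24}

\bibitem[AA23]{AA23}
A.~Abu Nassar and S.~Almagor.
Simulation by rounds of letter-to-letter transducers.
\emph{Logical Methods in Computer Science}, 19(4):19, 2023. arXiv:2105.01512.

\bibitem[ADS25]{ADS25}
S.~Almagor, N.~Dafni and I.~Salgado.
Quantitative semantics for jumping automata.
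\emph{Logical Methods in Computer Science}, 21(4):31, 2025.

\bibitem[AY23]{AY23}
S.~Almagor and O.~Yizhaq.
Jumping automata over infinite words.
In \emph{DLT}, 2023. arXiv:2304.01278.

\bibitem[BKM+19]{BKMPP19}
S.~Bose, S.~N. Krishna, A.~Muscholl, V.~Penelle and G.~Puppis.
On synthesis of resynchronizers for transducers.
In \emph{MFCS}, 2019. arXiv:1906.08688.

\bibitem[GS78]{GS78}
J.~von zur Gathen and M.~Sieveking.
A bound on solutions of linear integer equalities and inequalities.
\emph{Proceedings of the American Mathematical Society}, 72(1):155--158, 1978.

\bibitem[HH16]{HH16}
C.~Haase and P.~Hofman.
Tightening the complexity of equivalence problems for commutative grammars.
In \emph{STACS}, 2016. arXiv:1506.07774.

\bibitem[HKM+24]{HKMMZ24}
C.~Haase, S.~N. Krishna, K.~Madnani, O.~S. Mishra and G.~Zetzsche.
An efficient quantifier elimination procedure for Presburger arithmetic.
In \emph{ICALP}, 2024. arXiv:2405.01183.

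\bibitem[Kir05]{Kir05}
D.~Kirsten.
Distance desert automata and the star height problem.
\emph{RAIRO Theoretical Informatics and Applications}, 39(3):455--509, 2005.

\bibitem[KM20]{KM20}
D.~Kuperberg and J.~Martens.
Regular resynchronizability of origin transducers is undecidable.
In \emph{MFCS}, 2020. arXiv:2002.07558.

\bibitem[Kop15]{Kop15}
E.~Kopczy\'nski.
Complexity of problems of commutative grammars.
\emph{Logical Methods in Computer Science}, 11(1:9), 2015.

\bibitem[MS72]{MS72}
A.~R. Meyer and L.~J. Stockmeyer.
The equivalence problem for regular expressions with squaring requires exponential space.
In \emph{SWAT}, pages 125--129, 1972.

\bibitem[Nai82]{Nai82}
M.~Nair.
On Chebyshev-type inequalities for primes.
\emph{American Mathematical Monthly}, 89(2):126--129, 1982.

\bibitem[Pos46]{Pos46}
E.~L. Post.
A variant of a recursively unsolvable problem.
\emph{Bulletin of the American Mathematical Society}, 52:264--268, 1946.

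\bibitem[Rac78]{Rac78}
C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theoretical Computer Science}, 6:223--231, 1978.

\bibitem[To10]{To10}
A.~W. To.
Parikh images of regular languages: complexity and applications.
arXiv:1002.1464, 2010.

\bibitem[VSS05]{VSS05}
K.~N. Verma, H.~Seidl and T.~Schwentick.
On the complexity of equational Horn clauses.
In \emph{CADE}, pages 337--352, 2005.

\end{thebibliography}

\end{document}
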